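\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fP}{\mathfrak P}

\title{A short proof of the valuation criterion\\ for normal bases of abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Smit, Florence and Thomas characterized, outside an exceptional dyadic case, the totally ramified abelian $p$-extensions of local fields in which every element of a suitable valuation generates a normal basis. We give a short, self-contained proof of their theorem. It needs no duality theory for valuations of subspaces, no reduction to cyclic extensions and no induction. It also covers part of the exceptional case.
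\end{abstract}

\section{Introduction}

Let $K$ be a field that is complete for a discrete valuation, with an arbitrary residue field of characteristic $p>0$. Let $L/K$ be a totally ramified abelian extension whose degree $n$ is a power of $p$. Let $G$ be its Galois group, $m$ the exponent of $G$, and $r$ the order of the group $\mu_m(K)$ of $m$-th roots of unity in $K$. Write $v$ for the normalized valuation of $L$, and $d$ for the valuation of the different of $L/K$.

An element $x\in L$ is \emph{normal} if its conjugates form a $K$-basis of $L$, that is, if no non-zero element of $K[G]$ kills $x$. Suppose that $K\subset E\subset F\subset L$ and that $F/E$ is cyclic of degree $r$. Then $F/E$ is a \emph{unit root Kummer extension} if $v(F^{*r}\cap E^*)\subset r\,v(E^*)$. In other words,
\[
v(\alpha)\in v(E^*)\qquad\text{for all }\alpha\in F^*\text{ with }\alpha^r\in E.
\]
We reprove the main theorem of \cite{DFT}. It is Theorem~1.4 in the arXiv version, whose numbering we follow.

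\begin{theorem}[de Smit, Florence, Thomas]
If $p=2$ and $8\mid m$, assume that $r\neq2$. Then the following are equivalent.
\begin{enumerate}
\item[\rm(a)] Every $x\in L^*$ with $v(x)\equiv-d-1\pmod n$ is normal.
\item[\rm(b)] There is an integer $t$ such that every $x\in L$ with $v(x)=t$ is normal.
\item[\rm(c)] Every cyclic subextension $F/E$ of $L/K$ of degree $r$ is a unit root Kummer extension.
\end{enumerate}
\end{theorem}

Condition (c) always holds when $r=1$. We allow $K$ to have characteristic $0$ or $p$.

\paragraph{Previous work.}
Byott and Elder \cite{BE} asked when (b) holds, and answered the question for elementary abelian extensions of $p$-adic fields. In characteristic $p$ the criterion was proved by Thomas \cite{T} for abelian extensions, by Elder \cite{E} for Galois extensions, and by Byott \cite{B} for Hopf--Galois extensions, all totally ramified of $p$-power degree.

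The only earlier proof of the full theorem that I know is the one in \cite{DFT}. It counts the valuations that occur in a subspace of $L$ and proves a duality theorem for them. From this it deduces that (a) holds if and only if every non-zero $K[G]$-submodule of $L$ contains a unit, a result that also applies to non-abelian extensions. It then treats Kummer extensions, proves permanence properties of (a), and reduces to cyclic extensions. For $r>1$ it concludes by induction on the degree. For $r=1$ it combines the case $r>1$ with a second analysis of Kummer extensions and a tame descent lemma.

\paragraph{What is new.}
The contribution of this note is a direct proof that works with one element at a time and needs neither the submodule criterion nor these reductions. If (c) fails, we write down a non-normal element of any prescribed valuation. If (c) holds, we multiply a given non-normal element by a unit so that its trace vanishes, which rules out the valuation $-d-1$. As a by-product, the hypothesis for $p=2$ can be dropped whenever neither $2$ nor $-2$ is a square in $K$ (Section~\ref{sec:comp}). Section~\ref{sec:credit} compares the two proofs and credits the ideas they share.

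Besides Galois theory and the basic properties of valuations and the different \cite[Ch.~II, III]{S}, we use only Hilbert's Theorem~90 and the structure of $(\Z/p^k\Z)^*$.

\section{The proof}

Let $M/E$ be a finite Galois extension with group $H$, and let $\psi\colon H\to E^*$ be a character. Call $\alpha\in M^*$ a \emph{$\psi$-element} if $h\alpha=\psi(h)\alpha$ for all $h\in H$. Such elements exist by Hilbert's Theorem~90. Put $\theta_\psi=\sum_{h\in H}\psi(h)h$. For every $\psi$-element $\alpha$ we have
\begin{equation}\label{eq:res}
\Tr_{M/E}(\alpha x)=\alpha\,\theta_\psi(x)\qquad(x\in M).
\end{equation}
The implication (a)$\Rightarrow$(b) is trivial.

\subsection{Proof that (b) implies (c)}\label{sec:nec}

Let $E$ be an intermediate field, and let $\alpha\in L^*$ satisfy $\alpha^r\in E$. We show that $v(\alpha)\in v(E^*)$.

The element $\alpha$ is a $\psi$-element for a character $\psi\colon\Gal(L/E)\to\mu_r\subset K^*$. Both $T=\Tr_{L/E}$ and $\theta_\psi$ are non-zero elements of $K[G]$. So (b) and \eqref{eq:res} give
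\[
T(y)\ne0\quad\text{and}\quad T(\alpha y)\neq0\qquad\text{whenever }v(y)=t.
\]
Choose $x\in L$ with $v(x)=t$, and put
\[
a=T(\alpha x)/T(x)\in E^*,\qquad z=(\alpha-a)x.
\]
Then $T(z)=0$. If $v(\alpha)>v(a)$, then $y=z/a$ has valuation $t$ and $T(y)=0$. If $v(\alpha)<v(a)$, then $y=z/\alpha$ has valuation $t$ and $T(\alpha y)=0$. Both are impossible, so $v(\alpha)=v(a)$. \qed

\subsection{Proof that (c) implies (a)}

We may assume $n>1$. Put $K'=K(\mu_p)$ and $L'=LK'$. (In characteristic $p$ we have $\mu_p=\mu_m=\{1\}$.) The degree $[K':K]$ is prime to $p$. Hence $L'/K'$ is totally ramified with group $G$, and $\Gal(L'/K)=G\times\Delta$, where $\Delta=\Gal(L'/L)\cong\Gal(K'/K)$.

Let $x\in L^*$ be non-normal. We must show that $v(x)\not\equiv-d-1\pmod n$.

\medskip\noindent
\textbf{Step 1.} \emph{There are a subgroup $H\subset G$ and a character $\psi\colon H\to\mu_m(K')$ such that $\theta_\psi(x)=0$, and such that $\psi$ is surjective or $H=G$.}

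\smallskip
Put $C=K'(\mu_m)$. We first check that
\begin{equation}\label{eq:roots}
\Tr_{C/K'}(\zeta)=0\qquad\text{for all }\zeta\in\mu_m\setminus K'.
\end{equation}
Let $N$ be the order of $\zeta$, so that $p^2\mid N$. Put $s=4$ if $8\mid N$, and $s=p$ otherwise. Then $\mu_s\subset K'$; this is our only use of the hypothesis for $p=2$. So $\Gal(K'(\zeta)/K')$ is a non-trivial subgroup of the cyclic $p$-group $\{c\in(\Z/N\Z)^*: c\equiv1\bmod s\}$. It therefore contains the element $1+N/p$ of order $p$. Thus $\zeta$ is conjugate to $\omega\zeta$, where $\omega=\zeta^{N/p}\in K'\setminus\{1\}$. Hence $\Tr(\zeta)=\omega\Tr(\zeta)$, which proves \eqref{eq:roots}.

The annihilator $I$ of $x$ in $K'[G]$ is a non-zero ideal. The elements of $G$ act on its span $CI\subset C[G]$ as commuting operators with eigenvalues in $C$, so they have a common eigenvector there. Comparing coefficients shows that, up to a scalar, it is $\sum_{g\in G}\chi(g)g$ for a character $\chi\colon G\to\mu_m$. Let $\psi$ be the restriction of $\chi$ to $H=\{g:\chi(g)\in K'\}$.

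Applying $\Tr_{C/K'}$ to coefficients maps $CI$ into $I$. By \eqref{eq:roots} it sends $\sum\chi(g)g$ to $[C:K']\,\theta_\psi$. The factor $[C:K']$ is non-zero in $K$, since it equals $1$ in characteristic $p$. So $\theta_\psi(x)=0$. Finally, the subgroups of $\mu_m$ form a chain, so $\chi(G)$ contains $\mu_m(K')$ or is contained in it. Accordingly, $\psi$ is surjective or $H=G$.

\medskip\noindent
\textbf{Step 2.} \emph{Some $\psi$-element $u\in L'$ is a unit.}

\smallskip
Let $\alpha\in L'$ be any $\psi$-element.
\begin{itemize}
\item Suppose $K'\ne K$, and take $\sigma\neq1$ in $\Delta$. It acts on $\mu_m(K')$ by $\zeta\mapsto\zeta^c$ with $c\not\equiv1\pmod p$. Since $\sigma$ commutes with $H$, the unit $\sigma(\alpha)/\alpha$ is a $\psi^{c-1}$-element. Take $u=(\sigma(\alpha)/\alpha)^j$, where $j(c-1)\equiv1\pmod m$.

\item Suppose $K'=K$ and $\psi$ has order $r$. Then $\alpha$ lies in $F=L^{\ker\psi}$, which is cyclic of degree $r$ over $E=L^H$, and $\alpha^r\in E$. By (c), $u=\alpha/a$ is a unit for some $a\in E^*$.

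\item Suppose $K'=K$ and $\psi$ has order less than $r$. Then $H=G$. Since $r\mid m$, there is a character $\eta\colon G\to K^*$ of order $r$. As $r$ is a prime power, $\psi\eta$ also has order $r$. Let $u$ be the quotient of the units that the previous case gives for $\psi\eta$ and $\eta$.
\end{itemize}

\noindent
\textbf{Step 3.} \emph{Conclusion.}

\smallskip
The fields $L'$ and $K'$ have the same residue field. After multiplying $u$ by a unit of $K'$, we may therefore assume that $u\equiv1$ modulo the maximal ideal. Then $w=\Tr_{L'/L}(u)\equiv\#\Delta$ is a unit of $L$. Let $E'$ be the fixed field of $H$ in $L'$. By \eqref{eq:res},
\[
\Tr_{L/K}(wx)=\Tr_{L'/K}(ux)=\Tr_{E'/K}\bigl(u\,\theta_\psi(x)\bigr)=0.
\]
Suppose that $v(x)\equiv-d-1\pmod n$. Then some $y\in K^*wx$ has valuation $-d-1$ and trace $0$. Let $\cO_K\subset\cO_L$ be the valuation rings, and $\fP$ the maximal ideal of $\cO_L$. Since $\cO_L=\cO_K+\fP$, we get
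\[
\Tr_{L/K}(\fP^{-d-1})=\Tr_{L/K}(y\cO_K+\fP^{-d})=\Tr_{L/K}(\fP^{-d})\subset\cO_K.
\]
But by the definition of the different, $\fP^{-d}$ is the largest fractional ideal whose trace lies in $\cO_K$. This contradiction proves the theorem. \qed

\section{Two by-products}\label{sec:comp}

\begin{proposition}
The theorem also holds when $p=r=2$ and $8\mid m$, provided that neither $2$ nor $-2$ is a square in $K$.
\end{proposition}

\begin{proof}
Only \eqref{eq:roots} needs checking. Here $K'=K$ and $i=\sqrt{-1}\notin K$, so $\pm i$ have trace $0$. The assumption implies $\sqrt2\notin K(i)$. So a root $\zeta\in\mu_m$ of order at least $8$ lies outside $K(i)$. The proof of \eqref{eq:roots}, with $K(i)$ in place of $K'$, gives $\Tr_{C/K(i)}(\zeta)=0$. Hence $\Tr_{C/K}(\zeta)=0$.
\end{proof}

In particular, there is no exception when the absolute ramification index of $K$ is odd. Some hypothesis is needed in general: \cite[Example~3.3]{DFT} gives a counterexample over $\Q_2(\sqrt{-2})$.

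The proof also yields the criterion for Kummer extensions \cite[Theorem~1.3]{DFT}: if $r=m$, then (a) holds if and only if $v(\alpha)\in v(K^*)$ for all $\alpha\in L^*$ with $\alpha^m\in K$. Necessity is Section~\ref{sec:nec} with $E=K$. For sufficiency, Step~1 gives $H=G$. So every $\psi$-element has its $m$-th power in $K$ and can be rescaled to a unit, and Step~3 applies.

\section{Comparison and credits}\label{sec:credit}

The proof in \cite{DFT} passes through eleven auxiliary statements, none of which is invoked here. The savings come from three changes.

\begin{enumerate}
\item The explicit element $(\alpha-a)x$ proves necessity at once. The counting and duality lemmas (3.1, 3.2) and the submodule criterion (1.2) are not needed. Neither are the passage to subextensions (3.4, 4.3) and a prior treatment of Kummer extensions (1.3).

\item Step 1 extracts a single character from the annihilator of the given element. This removes the reduction to cyclic extensions (4.2), the classification of their minimal submodules (4.5), and the induction on the degree.

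\item When $\mu_p\not\subset K$, the quotient $\sigma(\alpha)/\alpha$ supplies a unit for every subgroup $H$, and one trace brings it down to $L$. So the case $r=1$ no longer depends on the case $r>1$ or on descent of the criterion (3.5).
\end{enumerate}

Several ingredients come from earlier work. The non-vanishing of the trace in valuation $-d-1$, reproved at the end of Step~3, appears in \cite{E}, \cite{B} and \cite[Proposition~1.1]{DFT}. Reducing normality to the non-vanishing of a trace is the method of \cite{T,E} in characteristic $p$, and $\mu_p$ is already adjoined in \cite{BE}. The cyclic group in the proof of \eqref{eq:roots} and the exponent $c\not\equiv1\pmod p$ also occur in \cite{DFT}, in Lemmas~4.5 and~4.4 respectively. Step~1 adapts the classical construction of the primitive idempotents of a commutative group algebra by summing over conjugate characters.

\end{document}
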